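\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The threshold for unavoidable blow-up]{The exact threshold for unavoidable blow-up in the wave equation with scale-invariant damping and derivative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[
(E)\qquad u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u_t|^p\quad\text{in }\R^N\times[0,\infty)
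\]
with compactly supported data of arbitrary sign and size. Positive data are known to blow up for $p\le 1+2/(N+\mu-1)$, the shifted Glassey exponent. For all $N\ge1$ and $\mu\ge0$ we find the exponent $p_0$ up to which every nontrivial solution blows up. It is the shifted Glassey exponent if $\mu\le N+1$. Beyond $\mu=N+1$ it drops discontinuously to $1+1/\mu$. We construct nontrivial global solutions for every $p>p_0$ with $(N-2)(p-1)<2$. In particular, for $\mu>N+1$ there are global solutions below the shifted Glassey exponent. For $\mu\le N+1$ we also remove all sign conditions from the blow-up theorem for the combined nonlinearity $|u_t|^p+|u|^q$, and for $|\mu-1|<N$ from the lifespan estimates.
\end{abstract}

\section{Introduction}

This article is concerned with the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
\displaystyle u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u_t|^p+b|u|^q\quad\text{in }\R^N\times[0,\infty),\\[2mm]
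u(x,0)=f(x),\quad u_t(x,0)=g(x),
\end{array}\right.
\end{equation}
where $N\ge1$, $\mu\ge0$, $p,q>1$, $b\in\{0,1\}$, and $f,g$ have compact support.

Let first $\mu=b=0$. The relevant power is the Glassey exponent
\[
p_G(N):=1+\frac2{N-1},\qquad p_G(1):=\infty.
\]
Zhou \cite{Zhou} proved blow-up for $p\le p_G(N)$ under a sign condition on the data. For $p>p_G(N)$, small data give global solutions if $N=2,3$ \cite{HT,Tz}, and so do small radial data if $N\ge3$ and $p<1+2/(N-2)$ \cite{HWY}. The first blow-up theorem for this equation was of a stronger kind. John \cite{John} showed that, for $N=3$ and $p=2$, the only global classical solution with compactly supported data is zero. Compactness of the support cannot be dropped there \cite{Yu,BSY}. For $\mu=0$ and $b=1$, Han and Zhou \cite{HZ} found an additional blow-up region, which is sharp for $N=2,3$ \cite{HWY2}.

Now let $\mu>0$. Lai and Takamura \cite{LT} obtained blow-up for $p\le p_G(N+2\mu)$, and Palmieri and Tu \cite{PT} enlarged this range. Hamouda and Hamza \cite{HH} reached $p\le p_G(N+\mu)$. For $b=1$ they also proved blow-up in the region
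\begin{equation}\label{Lambda}
\Lambda:=(q-1)\big((N+\mu-1)p-2\big)<4 .
\end{equation}
They conjectured that $p_G(N+\mu)$ is the border between blow-up and global existence. For small data, Fino and Hamza \cite{FH} confirmed this when $N=1$ and $\mu\le2$. A recent account of the subject is given in \cite{NP}.

These blow-up theorems for $\mu>0$ all impose sign conditions on the data. They leave open the question that John answered for his equation: for which powers is blow-up unavoidable? We show that the answer is $p\le p_0(N,\mu)$, where
\begin{equation}\label{p0}
p_0(N,\mu):=\begin{cases}p_G(N+\mu)&\text{if }0\le\mu\le N+1,\\ 1+1/\mu&\text{if }\mu>N+1.\end{cases}
\end{equation}
Thus the exponent of \cite{HH} is the exact threshold for the existence of nontrivial global solutions when $\mu\le N+1$, and it is not when $\mu>N+1$.

For the blow-up part we use the test functions of \cite{YZ,TL,HH}, but at all frequencies. A global solution satisfies one exact identity for each frequency. We continue these identities to complex frequencies and superpose them. The result is an identity for a nonnegative test function that vanishes on the support of the data, and it forces the nonlinear term to vanish.

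For the existence part we pass to hyperboloidal coordinates, in which the linear operator becomes autonomous. It has a bound state exactly when $\mu>N+1$. Along the negative multiples of this state one has $u_t<0$ near the light cone, so that the source $|u_t|^p$ acts there as a damping. We show that this sign persists. For $p<1+1/(N+1)$ we construct a self-similar solution instead.

Section \ref{main} contains the statements and Section \ref{aux} the test functions. The three theorems are proved in Sections \ref{sec-blow}, \ref{sec-glob} and \ref{sec-life}. The Appendix lists the facts on Bessel functions that we need.

\section{Main Results}\label{main}

We work in the energy class of \cite{HH} and write $F:=|u_t|^p+b|u|^q$.

\begin{Def}
A function $u\in C([0,T),H^1(\R^N))\cap C^1([0,T),L^2(\R^N))$ is an energy solution of \eqref{P} on $[0,T)$ if $F\in L^1_{loc}(\R^N\times[0,T))$, $u$ has the data $(f,g)$ and satisfies the equation in the sense of distributions, and $\operatorname{supp}u\subset\{|x|\le t+R\}$ for some $R>0$. It is global if $T=\infty$. A global solution is eventually zero if $u(\cdot,t)=0$ for all large $t$.
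\end{Def}

\begin{theo}\label{blow}
Let $N\ge1$ and $\mu\ge0$. Assume one of the following:
\begin{itemize}
\item[(i)] $1<p\le p_0(N,\mu)$;
\item[(ii)] $b=1$, $\mu\le N+1$ and $\Lambda<4$.
\end{itemize}
Then every global energy solution of \eqref{P} vanishes for $t\ge R$. If in addition $u_t$ is locally bounded, then $u\equiv0$.
\end{theo}

\begin{theo}\label{glob}
Let $N\ge1$, $\mu\ge0$, $b=0$, $p>p_0(N,\mu)$ and $(N-2)(p-1)<2$. Then \eqref{P} has a radial global energy solution, with $R=1$, that is not eventually zero. More precisely:
\begin{itemize}
\item[(i)] if $\mu>N+1$ and $p<1+1/(N+1)$, there is such a solution that is self-similar and Lipschitz continuous;
\item[(ii)] in all other cases there are such solutions with arbitrarily small data in $H^1\times L^2$.
\end{itemize}
\end{theo}

Together, for $b=0$ and $(N-2)(p-1)<2$, the two theorems say that \emph{a global energy solution that is not eventually zero exists if and only if $p>p_0(N,\mu)$}. Our last result extends the lifespan estimates of \cite{HH} to all nonzero data.

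\begin{theo}\label{life}
Let $\mu\ge0$, $|\mu-1|<N$ and $(f,g)\ne(0,0)$. Let $u^\e$ be energy solutions on $[0,T_\e)$ with data $(\e f,\e g)$ and a common $R$. Assume that, for each fixed $t_0$, we have $T_\e>t_0$ for small $\e$ and
\begin{equation}\label{H}
\int_0^{t_0}\!\!\int_{\R^N}\big(|u^\e_t|^p+b|u^\e|^q\big)\,dx\,dt=o(\e)\quad\text{as }\e\to0 .
\end{equation}
Then there is $C>0$ such that, for small $\e$,
\[
T_\e\le\begin{cases}
C\e^{-\frac{2(p-1)}{2-(N+\mu-1)(p-1)}}&\text{if }p<p_G(N+\mu),\\
\exp(C\e^{-(p-1)})&\text{if }p=p_G(N+\mu),\\
C\e^{-\frac{2p(q-1)}{4-\Lambda}}&\text{if }b=1\text{ and }\Lambda<4 .
\end{cases}
\]
\end{theo}

\begin{rem}
We have $p_0(N,N+1)=1+1/N$, whereas $p_0(N,\mu)\to1+1/(N+1)$ as $\mu\downarrow N+1$. For $\mu>N+1$ the interval $1+1/\mu<p\le p_G(N+\mu)$ is not empty. In this interval positive data blow up by \cite{HH}, and yet global solutions exist. If $N+1<\mu\le N+3$ and $1+1/(N+1)\le p\le p_G(N+\mu)$, they can be taken arbitrarily small.
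\end{rem}

\begin{rem}
Theorem \ref{glob} produces particular global solutions. It does not say that all small data are global, and the self-similar solutions in (i) are not claimed to be small. The condition $(N-2)(p-1)<2$ is void for $N\le2$. It comes from the radial $H^2$ theory of \cite{HWY}, which we adapt.
\end{rem}

\begin{rem}
We do not assume uniqueness in the energy class, which explains the form of Theorem \ref{blow} and the hypothesis \eqref{H}. The latter holds, for instance, if $u^\e$ and $u^\e_t$ are uniformly $O(\e)$ on bounded time intervals.
\end{rem}

\section{Some auxiliary results}\label{aux}

From now on we translate time by one. The data are given at $t=1$, the solution exists on $[1,T_*)$ and is supported in $\Omega:=\{t\ge1,\ |x|\le t+R-1\}$, and
\[
Lu:=u_{tt}-\Delta u+\frac\mu tu_t=F .
\]
Double integrals are taken over $\Omega$. We set $p'=p/(p-1)$, $q'=q/(q-1)$ and
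\[
m:=\frac{N+\mu-1}2,\qquad\nu:=\frac{\mu-1}2,\qquad\kappa:=m-N=\frac{\mu-N-1}2 .
\]

Let $\psi$ be a smooth solution of the adjoint equation $L^*\psi:=\psi_{tt}-\Delta\psi-(\mu\psi/t)_t=0$. Testing the equation with $\psi$ gives
\begin{equation}\label{Q}
Q_\psi(t):=\int_{\R^N}\Big[u_t\psi-u\Big(\psi_t-\frac\mu t\psi\Big)\Big]dx=Q_\psi(1)+\int_1^t\!\!\int_{\R^N}F\psi\,dx\,ds .
\end{equation}
We average this identity in time, following the test function method \cite{MP,ISW}. Let $\eta$ be a high power of a nonnegative smooth function supported in $[1/2,1]$, so that
\[
\int\eta=1,\qquad\eta+|\eta'|+|\eta''|\le C\min(\eta^{1/p},\eta^{1/q}).
\]
For $2\le T<T_*$ put $\eta_T(t):=\eta(t/T)$, $\zeta_T(t):=\int_{t/T}^\infty\eta$, $\Omega_T:=\Omega\cap\{T/2\le t\le T\}$ and
\begin{equation}\label{G}
G_\psi(T):=\frac1T\int\eta_TQ_\psi\,dt=Q_\psi(1)+\iint F\psi\,\zeta_T .
\end{equation}

\begin{lem}\label{l1}
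{\rm(a)} If $Z$ is smooth, $Z_t=\psi$ and $\Delta Z=\psi_t-\mu\psi/t$, then
\begin{equation}\label{GZ}
T\,G_\psi(T)=\iint u_t\Big[2\eta_T\psi+\Big(\eta_T'-\frac\mu t\eta_T\Big)Z\Big]+\iint F\eta_TZ .
\end{equation}
{\rm(b)} We have
\begin{equation}\label{apr}
\iint F\eta_T\le\frac CT\iint|u_t|\eta_T^{1/p}\le CT^{N+1-p'} .
\end{equation}
If $b=1$, then also $\iint F\eta_T\le CT^{N+1-2q'}$.
\end{lem}

\begin{proof}
For (a), test the equation with $\eta_TZ$. This expresses $-\iint u\,\eta_T\Delta Z$ in terms of $u_t$ and $F$. Adding $\iint u_t\eta_T\psi$ gives \eqref{GZ}.

For (b), test the equation with $\eta_T$:
\[
I:=\iint F\eta_T=\iint u_t\Big(\frac\mu t\eta_T-\eta_T'\Big)=\iint u\,\Big(\eta_T'-\frac\mu t\eta_T\Big)' .
\]
Since $|\Omega_T|\le CT^{N+1}$, H\"older's inequality gives
\[
I\le CT^{-1}\iint|u_t|\eta_T^{1/p}\le CI^{1/p}T^{(N+1)/p'-1}.
\]
If $b=1$, it also gives $I\le CI^{1/q}T^{(N+1)/q'-2}$. The claims follow.
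\end{proof}

Let $\phi(x)$ be the mean of $e^{x\cdot\omega}$ over $\omega\in S^{N-1}$, as in \cite{YZ}. For $\lambda\in\mathbb C\setminus(-\infty,0]$ set
\[
\psi_\lambda:=t^{1+\nu}K_\nu(\lambda t)\phi(\lambda x),\qquad Z_\lambda:=-\lambda^{-1}t^{1+\nu}K_{\nu+1}(\lambda t)\phi(\lambda x).
\]
For $\lambda=1$, $\psi_\lambda$ is the test function of \cite{TL,HH}. By \eqref{A1}, $L^*\psi_\lambda=0$, the function $Z_\lambda$ satisfies the hypotheses of Lemma \ref{l1}(a), and
\begin{equation}\label{Q0}
Q^0(\lambda):=Q_{\psi_\lambda}(1)=\int_{\R^N}\big(K_\nu(\lambda)g+\lambda K_{\nu+1}(\lambda)f\big)\phi(\lambda x)\,dx .
\end{equation}
By \eqref{A3}, $Q^0(\lambda)=O(\lambda^{-|\nu|}|\log\lambda|)$ as $\lambda\downarrow0$. For fixed $\lambda>0$, \eqref{A2} and \eqref{A5} show that on $\Omega$
\begin{equation}\label{size}
-Z_\lambda\asymp\psi_\lambda\asymp t^{\mu/2}\langle x\rangle^{-(N-1)/2}e^{-\lambda(t-|x|)} .
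\end{equation}
Consequently
\begin{equation}\label{size2}
\psi_\lambda\le Ct^{\kappa+1},\qquad\iint_{\Omega_T}\psi_\lambda\le CT^{m+1},\qquad\iint_{\Omega_T}\psi_\lambda^{p'}\le CT^{N+p'(\kappa+1)} .
\end{equation}

\begin{lem}\label{l2}
Let $\lambda>0$, $G=G_{\psi_\lambda}$ and $\Theta(T):=\int_2^Ts^{-m(p-1)}ds$. For $2<T<T_*$,
\begin{equation}\label{Ga}
|G(T)|\le C\min\{\Theta(T),\,\Theta(T_*)-\Theta(T)\}^{-1/(p-1)} ,
\end{equation}
and, if $b=1$,
\begin{equation}\label{Gb}
|G(T)|\le CT^{-\frac{4-\Lambda}{2p(q-1)}} .
\end{equation}
The constants depend only on $N,\mu,p,q,R,\lambda$ and an upper bound for $|Q^0(\lambda)|$.
\end{lem}

\begin{proof}
Differentiating \eqref{G} gives $\iint F\psi_\lambda\eta_T\le2TG'(T)$. By \eqref{size}, \eqref{size2} and H\"older's inequality, the first integral in \eqref{GZ} is at most $C(TG')^{1/p}T^{(m+1)/p'}$ in absolute value. The second lies in $[-CTG',0]$. Hence
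\[
-CT^{m/p'}(G')^{1/p}-CG'\le G\le CT^{m/p'}(G')^{1/p}.
\]
Where $G<0$ we have $|G|\le|Q^0(\lambda)|$. So, for either sign of $G$,
\[
G'\ge cT^{-m(p-1)}|G|^p .
\]
We integrate this over $[T,T_*)$ if $G(T)>0$, and over $[2,T]$ if $G(T)<0$. This gives \eqref{Ga}.

If $b=1$, we estimate \eqref{GZ} by Lemma \ref{l1}(b) and the other two bounds in \eqref{size2}:
\[
|G(T)|\le CT^{m-(2q'-1)/p}+CT^{m-(2q'-1)} .
\]
The first exponent is the larger one, and it equals $(\Lambda-4)/(2p(q-1))$.
\end{proof}

We next construct a nonnegative test function that does not see the data. Let
\[
n:=\min\{N,\max\{1,\lceil\mu\rceil\}\} .
\]
Then $\mu>n-1$ unless $\mu=0$, and $\mu<n+1$ if $\mu<N+1$. Given $R'>R+1$, let $\chi\in C_c^\infty(\R^n)$ be radial and nonnegative, with $\{\chi>0\}=\{R+1<|y|<R'\}$. Put
\[
\cM_t\chi(y):=\int_{|z|<1}\chi(y+tz)(1-|z|^2)^{(\mu-1-n)/2}dz\quad\text{if }\mu>0,
\]
and $\cM_t\chi(y):=\chi(y+t)+\chi(y-t)$ if $\mu=0$. This is the classical solution of the Euler--Poisson--Darboux equation \cite{DW}. Its Fourier transform is $c(t|\xi|)^{-\nu}J_\nu(t|\xi|)\hat\chi(\xi)$ with $c>0$. It is smooth and solves $Lv=0$ in $n$ space variables. Let $x'$ denote the first $n$ coordinates of $x$, and let
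\[
\Psi(x,t):=t^\mu\int_{O(N)}\cM_t\chi\big((Ox)'\big)\,dO .
\]
Since $L^*(t^\mu v)=t^\mu Lv$, we have $L^*\Psi=0$. The definition also shows that
\begin{equation}\label{Psi}
\begin{gathered}
\Psi\ge0,\qquad\Psi=0\ \text{ if }t+|x|\le R+1,\\
\Psi>0\ \text{ if }t>R+1\text{ and }t+|x|<R' .
\end{gathered}
\end{equation}
In particular $Q_\Psi(1)=0$.

\begin{lem}\label{l3}
Let $\mu\le N+1$ and $B(\lambda):=\lambda^{n-1-\nu}\int_{\R^n}\chi(y)e^{\lambda y_1}dy$. Then
\begin{equation}\label{rep}
\Psi=c_0\,t+c_1\int_0^1\psi_\lambda B(\lambda)\,d\lambda+\Re\Big(c_2\int_1^{1+i\infty}\psi_\lambda B(\lambda)\,d\lambda\Big),
\end{equation}
with constants $c_0\ge0$, $c_1\in\R$ and $c_2\in\mathbb C$. The first term is absent if $\mu<N+1$, and the second is absent if $\mu=N+1$. The formula may be differentiated in $t$.
\end{lem}

\begin{proof}
The mean of $e^{i\xi\cdot(Ox)'}$ over $O(N)$ is $\phi(i|\xi|x)$, which is real. By Fourier inversion, with $c>0$,
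\[
\Psi=c\,t^{1+\nu}\int_0^\infty J_\nu(kt)\phi(ikx)\hat\chi(k)k^{n-1-\nu}dk .
\]
We insert \eqref{A4} and put $\lambda=ik$. With another $c>0$, this gives
\[
\Psi=c\lim_{\delta\to0}\Re\Big(e^{i\pi(\mu-n)/2}\int_{i\delta}^{i\infty}\psi_\lambda B(\lambda)\,d\lambda\Big).
\]
The function $B$ decays rapidly in the strip $0\le\Re\lambda\le1$. So we may replace the path by the quarter circle from $i\delta$ to $\delta$, the segment $[\delta,1]$, and the ray from $1$ to $1+i\infty$.

If $\mu<N+1$, then near $\lambda=0$ the integrand and its $t$-derivative are $O(|\lambda|^{n-1-\nu-|\nu|}|\log|\lambda||)$. Here
\begin{equation}\label{expo}
n-1-\nu-|\nu|=\min(n-1,n-\mu)>-1 .
\end{equation}
The quarter circle therefore contributes nothing in the limit.

If $\mu=N+1$, then $n=N$ and $e^{i\pi(\mu-n)/2}=i$, so the segment contributes nothing to the real part. By \eqref{A3}, $\lambda\psi_\lambda B(\lambda)\to c't$ as $\lambda\to0$, with $c'>0$. The quarter circle thus contributes $cc'\pi t/2$.
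\end{proof}

\section{Proof of Theorem \ref{blow}}\label{sec-blow}

It suffices to prove that
\begin{equation}\label{goal}
\iint F\Psi=0\quad\text{for every }R'>R+1 .
\end{equation}
Indeed, by \eqref{Psi} we then have $F=0$ for $t>R+1$. There $u_t=0$, so $u$ is harmonic in $x$ with compact support, and $u=0$. In the original time variable this is the first assertion. If $u_t$ is locally bounded, so is $u=-\int_t^{R+1}u_s\,ds$, and $F\le C(|u_t|+|u|)$. The energy inequality, used backward from $t=R+1$, then gives $u\equiv0$.

\medskip
\noindent{\bf First case ($\mu\le N+1$).}
Under (i) we have $m(p-1)\le1$, so $\Theta(\infty)=\infty$. Under either hypothesis, Lemma \ref{l2} thus shows that $G_{\psi_\lambda}(T)\to0$ as $T\to\infty$. By \eqref{G} and monotone convergence,
\begin{equation}\label{sum}
\iint F\psi_\lambda=-Q^0(\lambda)
\end{equation}
for all $\lambda>0$. For $\Re\lambda>0$ we have $|\psi_\lambda|\le\psi_{\Re\lambda}$, by \eqref{A2}. Together with \eqref{size}, this shows that the left side of \eqref{sum} is holomorphic in $\Re\lambda>0$. Hence \eqref{sum} holds in this half plane.

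We multiply \eqref{rep} by $F$ and integrate. Fubini's theorem applies on the ray, because $|\psi_\lambda|\le\psi_1$ there and $B$ is integrable. If $\mu<N+1$, it applies on $(0,1)$, because $\int_0^1B|Q^0|\,d\lambda<\infty$ by \eqref{expo}. In this case \eqref{sum} and \eqref{rep} give
\[
\iint F\Psi=-Q_\Psi(1)=0 .
\]

If $\mu=N+1$, we also use the adjoint solution $\psi(x,t)=t$, for which $Q_\psi(1)=\int(g+(\mu-1)f)\,dx$. Multiply \eqref{sum} by $\lambda^\nu$ and let $\lambda\downarrow0$. By \eqref{A3} and Fatou's lemma, $\iint tF\le-Q_\psi(1)$. Therefore
\[
0\le\iint F\Psi=c_0\Big(\iint tF+Q_\psi(1)\Big)-Q_\Psi(1)\le0 .
\]

\medskip
\noindent{\bf Second case ($\mu>N+1$).}
Now $p'\ge\mu+1$, $n=N$, $\kappa>0$ and
\[
\Psi=t\int_{\R^N}\chi(y)\,(t^2-|x-y|^2)_+^{\kappa}\,dy\le Ct^{\mu-N}.
\]
Put $Z:=\int_0^t\Psi\,ds$, so that $0\le Z\le Ct^{\mu-N+1}$. The function $\Psi_t-\mu\Psi/t=t^\mu\p_t\cM_t\chi$ vanishes at $t=0$, and its time derivative is $\Delta\Psi$. So it equals $\Delta Z$. By \eqref{GZ} and \eqref{apr},
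\begin{equation}\label{c2}
\iint F\Psi\zeta_T=G_\Psi(T)\le CT^{\mu-N-1}\iint|u_t|\eta_T^{1/p}\le CT^{\mu+1-p'}\le C .
\end{equation}
Hence $\iint F\Psi<\infty$.

For any measurable $S\subset\Omega_T$, H\"older's inequality and $p'\ge\mu+1$ give
\[
T^{\mu-N-1}\iint_S|u_t|\eta_T^{1/p}\le\Big(T^{\mu-N}\iint_SF\eta_T\Big)^{1/p}\Big(\frac{|S|}{T^{N+1}}\Big)^{1/p'} .
\]
Both factors are bounded, the first one by \eqref{apr}. Fix $\delta\in(0,1)$ and let $T$ be large. On $S=\Omega_T\cap\{|x|\le(1-\delta)t\}$ we have $\Psi\ge c_\delta T^{\mu-N}$. Since $F\Psi$ is integrable, the first factor tends to zero for this $S$. On the rest of $\Omega_T$ the second factor is at most $C\delta^{1/p'}$. Letting $T\to\infty$ in \eqref{c2} and then $\delta\to0$, we obtain \eqref{goal}.\hfill$\Box$

\section{Proof of Theorem \ref{glob}}\label{sec-glob}

Here $b=0$. Let $a:=\frac1{p-1}-1$. The equation $Lu=|u_t|^p$ is invariant under $u\mapsto s^au(sx,st)$, $s>0$.

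\subsection{Self-similar solutions}

In case (i) we have $N<a<\mu-1$. We use a shooting argument, in the spirit of the very singular solutions of Brezis, Peletier and Terman \cite{BPT}.

Put $d:=\mu-1-a>0$, $\rho:=|x|/t$, $u=-t^{-a}\Phi(\rho)$ and $W:=a\Phi+\rho\Phi'$. Then $u_t=t^{-a-1}W$, and the equation becomes
\begin{equation}\label{ode}
(1-\rho^2)\Phi''+\Big(\frac{N-1}\rho-(a+1)\rho\Big)\Phi'=|W|^p-dW .
\end{equation}
It implies
\begin{gather}
\big(\rho^{N-1}(1-\rho^2)^{\frac{a+2-N}2}\Phi'\big)'=\rho^{N-1}(1-\rho^2)^{\frac{a-N}2}(|W|^p-dW),\label{ode1}\\
(1-\rho^2)W'=(a+2-N)\frac{W-a\Phi}\rho+\rho(|W|^p-dW).\label{ode2}
\end{gather}
Let $\Phi_\alpha$ be the solution with $\Phi(0)=\alpha$ and $\Phi'(0)=0$. It is obtained from the integrated form of \eqref{ode1}, and it depends continuously on $\alpha$. For $\alpha_*:=d^{1/(p-1)}/a$ it is constant.

Let $0<\alpha<\alpha_*$, and let $[0,\rho_\alpha)\subset[0,1)$ be the maximal interval on which $\Phi_\alpha$ exists and is positive. We claim that
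\begin{equation}\label{lip}
-C\le\Phi_\alpha'<0\quad\text{on }(0,\rho_\alpha),
\end{equation}
with $C$ independent of $\alpha$. First, $\Phi_\alpha''(0)<0$. At a first positive zero of $\Phi_\alpha'$ we would have $0<W<a\alpha_*$, hence $\Phi_\alpha''<0$, which is impossible. This proves the upper bound. The lower bound for $\rho\le1/2$ follows from \eqref{ode1}, since $|W|^p-dW$ is bounded below. For $\rho\ge1/2$ it follows from \eqref{ode2}, whose right side is positive when $-W$ exceeds a fixed constant.

Define
\[
\mathcal A:=\{\alpha\in(0,\alpha_*]:\rho_\alpha<1\},\qquad\mathcal B:=\{\alpha\in(0,\alpha_*]:\rho_\alpha=1,\ \Phi_\alpha(1-)>0\}.
\]
If $\alpha\in\mathcal A$, then $\rho_\alpha$ is a zero of $\Phi_\alpha$, and it is simple by uniqueness. So $\mathcal A$ is open. The set $\mathcal B$ is relatively open by \eqref{lip}, and it contains $\alpha_*$.

We show that $\mathcal A$ is not empty. As $\alpha\to0$, $\Phi_\alpha/\alpha$ converges locally uniformly on $[0,1)$ to the solution $\Phi_0$ of \eqref{ode} without the term $|W|^p$, with $\Phi_0(0)=1$. For $c:=d+N-a$, a direct computation gives
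\begin{align*}
\big(\rho^{N-1}((1-\rho^2)\Phi_0'+c\rho\Phi_0)\big)'&=-(a-N)(d+N)\rho^{N-1}\Phi_0,\\
\big(\rho^{N-1}(1-\rho^2)^{1-c/2}\Phi_0'\big)'&=-ad\,\rho^{N-1}(1-\rho^2)^{-c/2}\Phi_0 .
\end{align*}
Suppose that $\Phi_0>0$ on $[0,1)$. We use the first identity if $c\ge0$ and the second if $c<0$. In both cases $(1-\rho^2)\Phi_0'$ is bounded above by a negative constant on $[1/2,1)$. Then $\Phi_0\to-\infty$, a contradiction. So $\Phi_0$ has a simple zero in $(0,1)$, and all small $\alpha$ belong to $\mathcal A$.

By connectedness, some $\alpha\in(0,\alpha_*)$ lies in neither set. Then $\Phi=\Phi_\alpha$ is positive and Lipschitz on $[0,1)$, and $\Phi(1-)=0$. Extend $\Phi$ by zero for $\rho\ge1$. When the equation is tested on $\{|x|<\rho t\}$, the boundary term carries the factor
\[
\rho u_t+u_r=t^{-a-1}\big(a\rho\Phi-(1-\rho^2)\Phi'\big),
\]
which tends to zero as $\rho\to1$. Thus $u$ is a Lipschitz energy solution on $t\ge1$, and (i) is proved.

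\subsection{Hyperboloidal coordinates}

To prove (ii) we solve the equation on hyperboloids, as in \cite{Kl}. For radial $u$ put
\[
t=e^\tau\cosh y,\qquad|x|=e^\tau\sinh y,\qquad U:=|x|^{\frac{N-1}2}t^{\frac\mu2}u=:y^{\frac{N-1}2}w .
\]
Then
\[
e^{2\tau}|x|^{\frac{N-1}2}t^{\frac\mu2}Lu=U_{\tau\tau}-U_{yy}+\cV U,\qquad\cV:=\frac{(N-1)(N-3)}{4\sinh^2y}-\frac{\mu(\mu-2)}{4\cosh^2y}.
\]
We regard $w$ as a radial function on a new copy of $\R^N$, with radial variable $y$. Let
\[
\cH:=-\Delta+\cV-\frac{(N-1)(N-3)}{4y^2},
\]
acting on radial functions. Its potential is smooth and bounded, and tends to zero at infinity. Define $\cD$ by
\[
y^{\frac{N-1}2}\cD w=U_\tau-\tanh y\,U_y-\frac{\mu}{2\cosh^2y}U .
\]
This is a first order operator on $w$ with smooth bounded coefficients. With $\gamma:=m-a$ and
\[
h(y):=(\sinh y)^{-\frac{N-1}2}(\cosh y)^{a+2-\frac\mu2},
\]
we have $h\asymp e^{(2-\gamma)y}$ for $y\ge1$, and
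\[
P:=t^{a+1}u_t=e^{-\gamma\tau}h(y)\,y^{\frac{N-1}2}\cD w .
\]
The equation $Lu=|u_t|^p$ becomes
\begin{equation}\label{w}
w_{\tau\tau}+\cH w=\cN:=\vartheta\,\cD w\ge0,\qquad\vartheta:=|P|^{p-1}\operatorname{sgn}P .
\end{equation}
Differentiating in $\tau$, we see that both $v=w$ and $v=w_\tau-\gamma w$ solve
\begin{equation}\label{v}
v_{\tau\tau}+\cH v=\beta\,\cD v,
\end{equation}
with $\beta=\vartheta$ and $\beta=p\vartheta$ respectively. Below, $v$ stands for either of these two functions. We use the norms
\[
\|v\|_E:=\|v\|_{H^1}+\|v_\tau\|_{L^2},\qquad\cE:=\|w\|_{H^2}+\|w_\tau\|_{H^1}+\|w_{\tau\tau}\|_{L^2}.
\]

A radial function $z\in H^1(\R^N)$ satisfies $y^{(N-1)/2}|z|\le C\|z\|_{H^1}$. If $N\ge2$, it also satisfies $y^{N/2-s}|z|\le C\|z\|_{H^1}$ for $1/2\le s\le1$, with $s<1$ if $N=2$ \cite[Lemma 2.2]{HWY}. Let $\omega:=\max(1,1/y)$. Since $(N-2)(p-1)<2$, there is $\delta\in(0,1/2)$ such that
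\begin{equation}\label{theta}
|\vartheta|\le C\big(e^{-\gamma\tau+(2-\gamma)y}\cE\big)^{p-1}\omega^{\delta+\delta'},
\end{equation}
where $\delta':=\delta$ if $N\ge3$ and $\delta':=0$ if $N\le2$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|\omega^{\delta+\delta'}\cD w\|_{L^2}\le C\cE .
\end{equation}

We also use the following estimate \cite[Lemmas 3.1 and 3.2]{HWY}. If $z_{\tau\tau}-\Delta z=H_1+H_2$ on $[0,T]\times\R^N$, with $H_2=0$ when $N\le2$, then
\begin{multline}\label{KSS}
\|\p z\|_{L^\infty L^2}+T^{\delta-\frac12}\|y^{-\delta}\p z\|_{L^2L^2}\\
\le C\big(\|\p z(0)\|_{L^2}+\|H_1\|_{L^1L^2}+T^{\frac12-\delta}\|y^\delta H_2\|_{L^2L^2}\big).
\end{multline}
Now let $z_{\tau\tau}+\cH z=H$ on an interval $I$ of length at most one, and let $\tau_0$ be an endpoint of $I$. Treating the potential by Gronwall's lemma, we get
\begin{equation}\label{loc}
\sup_I\|z\|_E+\|\omega^\delta\cD z\|_{L^2(I\times\R^N)}\le C\|z(\tau_0)\|_E+C\|\omega^{-\delta'}H\|_{L^2(I\times\R^N)} .
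\end{equation}

On short intervals the powers of $T$ in \eqref{KSS} give a small factor. Therefore, by \eqref{theta} and the standard scheme of \cite{HWY}, the Picard iterates for \eqref{w} and their first derivatives are bounded in the norms on the left of \eqref{loc}, and the iterates converge in the energy norm. Thus smooth radial data at $\tau=0$, supported in $y\le\ell$, give a solution
\[
w\in C(H^2)\cap C^1(H^1)\cap C^2(L^2).
\]
It is supported in $y\le\tau+\ell$ and continues as long as $\cE$ stays bounded.

It is enough to find such $w$, with $\ell$ fixed and $\cE=O(\e)$ on bounded intervals, that are global and not eventually zero. Indeed, the corresponding $u$ is defined in the cone $|x|<t$ for $t^2-|x|^2\ge1$, and it vanishes where $t-|x|=e^{\tau-y}\le e^{-\ell}$. Extended by zero, it solves the equation on $t\ge e^\ell$. It lies in $H^2_{loc}$ in space-time, so it is an energy solution, with data of size $O(\e)$ at $t=e^\ell$. Scaling with $s=e^\ell$ moves the initial time to $t=1$.

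Finally, $t^{1-\mu}(t^2-|x|^2)^\kappa$ solves $Lu=0$ inside the cone. In the new variables this says that
\[
\cH\varphi=-\kappa^2\varphi,\qquad\varphi:=y^{-\frac{N-1}2}\tilde\varphi,\qquad\tilde\varphi:=c\,(\sinh y)^{\frac{N-1}2}(\cosh y)^{1-\frac\mu2},\quad c>0 .
\]
For $y\ge1$ we have $\tilde\varphi\asymp e^{-\kappa y}$, and the derivatives of $\tilde\varphi$ are $O(e^{-\kappa y})$.

\subsection{The case $\mu\le N+1$}

For $\mu=N+1$, $\varphi$ is a positive solution of $\cH\varphi=0$, so $\cH\ge0$. For $0\le\mu<N+1$ the potential is not smaller, so again $\cH\ge0$. The free flow therefore grows at most linearly in $E$.

The condition $p>p_G(N+\mu)$ means $\gamma>1$. Take $\ell=1$ and data of size $\e$ that are a multiple of a fixed nonzero pair. There is $\sigma>0$ such that $-\gamma\tau+(2-\gamma)y\le C-2\sigma\tau$ on the support of $w$. Assume that $\cE\le\e^{1/2}e^{2\sigma\tau}$ on $[0,\tau_1]$. By \eqref{theta}, $|\beta|\le C\e^{(p-1)/2}\omega^{\delta+\delta'}$. For small $\e$, \eqref{loc} then gives
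\[
\|\omega^{-\delta'}\beta\cD v\|_{L^2(I\times\R^N)}\le C\e^{(p-1)/2}\|v(\tau_0)\|_E .
\]
Applying Duhamel's formula on consecutive unit intervals, we find
\[
\|v(\tau)\|_E\le C\e e^{\sigma\tau}+C\e^{(p-1)/2}\sum_{0\le j<\tau}e^{\sigma(\tau-j)}\|v(j)\|_E .
\]
Hence $\|v\|_E\le C\e e^{2\sigma\tau}$. Moreover $\|\cN\|_{L^2}\le C\e^{(p-1)/2}\cE$ by \eqref{hardy}. Solving \eqref{w} for $\Delta w$, we get $\cE\le C\e e^{2\sigma\tau}$, which improves the assumption. So $w$ is global. Using \eqref{loc} backward in time gives $\|w(\tau)\|_E\le C\|w(\tau+1)\|_E$, so $w$ is not eventually zero.

\subsection{The case $\mu>N+1$ and $p\ge1+1/(N+1)$}

Here $\gamma\ge\kappa>0$ and $\varphi\in H^2$. Normalize $\|\varphi\|_{L^2}=1$. Since $\varphi>0$, it is the ground state of $\cH$ and is simple. The essential spectrum of $\cH$ is $[0,\infty)$. So there is $\kappa_1\in(0,\kappa)$ such that $\cH\ge-\kappa_1^2$ on $\varphi^\perp$. The projection
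\[
\Pi(z,z_\tau):=(z,z_\tau)-\tfrac12\langle z+z_\tau/\kappa,\varphi\rangle(\varphi,\kappa\varphi)
\]
commutes with the free flow, and on its range this flow is $O(e^{\kappa_1\tau})$ in $E$. Fix $\kappa_2\in(\kappa_1,\kappa)$ and put
\begin{gather*}
A:=-\tfrac12\langle w+w_\tau/\kappa,\varphi\rangle,\\
\cE^\flat:=\|w+A\varphi\|_{H^2}+\|w_\tau+\kappa A\varphi\|_{H^1}+\|w_{\tau\tau}+\kappa^2A\varphi\|_{L^2}.
\end{gather*}
By \eqref{w},
\begin{equation}\label{Aeq}
A'=\kappa A-\frac1{2\kappa}\langle\cN,\varphi\rangle\le\kappa A .
\end{equation}

For $y\ge1$ we use the characteristic derivatives $X:=U_\tau-U_y$ and $Y:=U_\tau+U_y$. With $e_\pm:=(1\pm\tanh y)/2$ we have
\begin{gather}
y^{\frac{N-1}2}\cD w=e_+X+\cR,\qquad\cR:=e_-Y-\frac{\mu U}{2\cosh^2y},\notag\\
(\p_\tau+\p_y)X=(\p_\tau-\p_y)Y=-\cV U+\vartheta(e_+X+\cR).\label{tr}
\end{gather}
Note that $|\cR|\le Ce^{-2y}(|U|+|Y|)$. The functions $U,X,Y$ are continuous and bounded by $C\cE$. Set
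\[
\Xi:=e^{-\gamma\tau}h\,e_+X .
\]
Since $\mu(\mu-2)>(N-1)(N-3)$, we can fix $y_0\ge1$ such that
\begin{equation}\label{y0}
ce^{-2y}\le-\cV\le Ce^{-2y}\quad\text{and}\quad\tilde\varphi'\le0\qquad\text{for }y\ge y_0 .
\end{equation}

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. At $\tau=0$ we give $w$ the Cauchy data of
\[
-\e\,e^{\kappa\tau}\varphi(y)\chi_0(y-\tau-\ell).
\]
For large $\ell$ we then have $\e/2\le A(0)\le2\e$ and $\cE^\flat(0)\le(Ce^{-\kappa\ell}+C_\ell\e^{p-1})\e$. Moreover
\begin{equation}\label{init}
U\le0,\qquad X\le0,\qquad|Y|\le C|U|\qquad\text{for }\tau=0,\ y\ge y_0 .
\end{equation}

We argue by continuity. Assume that on $[0,\tau_1]$
\begin{equation}\label{boot}
\begin{gathered}
A>0,\qquad A'\ge\kappa_2A,\qquad\cE^\flat\le\theta A,\\
-2M\le\Xi\le\e\quad\text{for }y\ge y_0 .
\end{gathered}
\end{equation}
The constants $M\ge1$ and $\theta\in(0,1)$ are chosen in Steps 1 and 2 and depend only on $N,\mu,p$. Then $\ell$ and a further parameter $y_1$ are taken large, and finally $\e$ is taken small. Constants depend on $\ell$ or $y_1$ only where indicated. With these choices \eqref{boot} holds strictly at $\tau=0$, and we show that it holds strictly on $[0,\tau_1]$.

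By \eqref{Aeq} and \eqref{boot}, $\cE\le CA\le C\e e^{\gamma\tau}$. Since $he^{-2y}$ is bounded for $y\ge1$, it follows that
\begin{equation}\label{PXi}
P=\Xi+O(\e)\quad\text{and}\quad e^{-\gamma\tau}h\,\cV U=O(\e)\qquad\text{for }y\ge1,
\end{equation}
with constants independent of $M$ and $\theta$. Together with \eqref{boot}, and with \eqref{theta} for $1\le y\le y_0$, this gives
\begin{equation}\label{one}
\begin{gathered}
-(3M)^{p-1}\le\vartheta\le C\e^{p-1}\quad\text{for }y\ge1,\\
|\vartheta|\le C\e^{p-1}\quad\text{where }y\ge y_0\text{ and }X\ge0 .
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Step 1: $\Xi\ge-M$.}
The logarithmic derivative of $he_+$ is bounded for $y\ge1$. So \eqref{tr} and \eqref{PXi} give
\[
(\p_\tau+\p_y)\Xi\ge-C|\Xi|-C\e+\tfrac12|P|^p ,
\]
with $C$ independent of $M$. We fix $M$ so large that, for small $\e$, the right side is positive when $\Xi=-M$. Each outgoing ray in $y\ge y_0$ starts on $\tau=0$ or on $y=y_0$, where $|\Xi|\le C_\ell\e$. Hence $\Xi\ge-M$.

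\medskip
\noindent{\bf Step 2: $X\le0$ for $y\ge y_0$.}
On $y=y_0$ we have
\[
X=-A(\kappa\tilde\varphi-\tilde\varphi')+O(\theta A),
\]
and we fix $\theta$ so small that this is negative. Let
\[
\Sigma(\tau):=\int_0^\tau\sup_{y\ge y_0}X_+(s,y)\,ds ,
\]
where $X_+$ is the positive part of $X$. Fix $(\tau,y)$ with $y\ge y_0$, and let $U_-$ be the negative part of $U(\tau,y)$. Along the incoming ray $s\mapsto(s,y+\tau-s)$, $0\le s\le\tau$, we have $dU/ds=X$, and $U\le0$ at $s=0$. On this ray, therefore,
\[
-U_--\Sigma(\tau)\le U\le\Sigma(\tau),\qquad\int_0^\tau|X|\,ds\le U_-+2\Sigma(\tau).
\]
By \eqref{tr} and \eqref{one},
\[
|dY/ds|\le Ce^{-2(y+\tau-s)}(|U|+|Y|)+C|X| .
\]
Gronwall's lemma and \eqref{init} now give $|Y(\tau,y)|\le C(U_-+\Sigma(\tau))$, uniformly in $\tau$. If $X(\tau,y)\ge0$, then \eqref{tr}, \eqref{y0} and \eqref{one} yield, for small $\e$,
\[
(\p_\tau+\p_y)X\le-(c-C\e^{p-1})e^{-2y}U_-+C(X+\Sigma)\le C(X+\Sigma).
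\]
Outgoing rays start with $X\le0$. Integrating along them, we obtain
\[
\Sigma'(\tau)\le C\int_0^\tau(\Sigma'+\Sigma)\,ds .
\]
Hence $\Sigma=0$. Thus $\Xi\le0$, and the last condition in \eqref{boot} holds strictly.

\medskip
\noindent{\bf Step 3: the right side of \eqref{v} is small.}
Define $X_v$ as before, with $y^{(N-1)/2}v$ in place of $U$. The analogue of \eqref{tr} holds, with $\beta$ in place of $\vartheta$, and $\|v\|_E\le CA$. Let $\sigma:=\min(1,\kappa_2/3)$ and
\[
\tilde X:=(1-\chi_0(y-2))\,e^{\sigma y}X_v .
\]
Since $\beta$ is bounded for $y\ge1$,
\[
(\p_\tau+\p_y)\tilde X=(\sigma+e_+\beta)\tilde X+\tilde H,\qquad\|\tilde H\|_{L^2(dy)}\le CA .
\]
By \eqref{one}, $e_+\beta\le\sigma$ for small $\e$. Since $\sigma<\kappa$, we have $\|\tilde X(0)\|_{L^2(dy)}\le C\e$ for $\e$ small depending on $\ell$. Integrating along outgoing rays and using $A'\ge\kappa_2A$, we get
\[
\|\tilde X(\tau)\|_{L^2(dy)}\le C\e e^{2\sigma\tau}+C\int_0^\tau e^{2\sigma(\tau-s)}A(s)\,ds\le CA(\tau).
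\]
For $y_1\ge2$ it follows that
\[
\|\beta\cD v\|_{L^2(\{y\ge y_1\})}\le Ce^{-\sigma y_1}A .
\]
For $y\le y_1$, \eqref{theta} gives $|\beta|\le C_{y_1}\e^{p-1}\omega^{\delta+\delta'}$. Put
\[
\theta':=e^{-\sigma y_1}+e^{-\kappa\ell}+(C_{y_1}+C_\ell)\e^{p-1},
\]
which we can make as small as we like. By \eqref{hardy}, and by \eqref{loc} after absorbing a small term, we obtain
\begin{equation}\label{small}
\|\cN(\tau)\|_{L^2}+\|\omega^{-\delta'}\beta\cD v\|_{L^2(I\times\R^N)}\le C\theta'A(\tau)
\end{equation}
for every interval $I=[\tau_0,\tau]\subset[0,\tau_1]$ of length at most one.

\medskip
\noindent{\bf Step 4: conclusion.}
By \eqref{Aeq} and \eqref{small}, $|A'-\kappa A|\le C\theta'A$. So $A'>\kappa_2A$, and $A\ge A(0)>0$. We apply Duhamel's formula on consecutive unit intervals, using \eqref{loc}, \eqref{small} and $\kappa_1<\kappa_2$:
\[
\|\Pi(v,v_\tau)(\tau)\|_{H^1\times L^2}\le C\theta'\sum_{0\le j\le\tau}e^{\kappa_1(\tau-j)}A(j)\le C\theta'A(\tau).
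\]
Here we also used $A(j+1)\le e^\kappa A(j)$. By linearity the same bound holds for
\begin{align*}
\Pi(w,w_\tau)&=(w+A\varphi,\ w_\tau+\kappa A\varphi),\\
\Pi(w_\tau,w_{\tau\tau})&=(w_\tau+A'\varphi,\ w_{\tau\tau}+\kappa A'\varphi).
\end{align*}
Finally, $\cH(w+A\varphi)=\cN-(w_{\tau\tau}+\kappa^2A\varphi)$. Hence $\cE^\flat\le C\theta'A<\theta A$.

So \eqref{boot} holds as long as $w$ exists, and $\cE\le C\e e^{\kappa\tau}$. Therefore $w$ is global. It is not eventually zero, since $A>0$. This proves Theorem \ref{glob}.\hfill$\Box$

\section{Proof of Theorem \ref{life}}\label{sec-life}

The first two bounds say that $\Theta(T_\e)\le C\e^{-(p-1)}$. Suppose that one of the three bounds fails. By Lemma \ref{l2} there are $\e_j\to0$ and $S_j\to\infty$ such that, for the solutions $u^{\e_j}$,
\[
G_{\psi_\lambda}(S_j)=o(\e_j)\quad\text{for every }\lambda>0 .
\]
Indeed, in the first two cases we choose finite $T_j<T_{\e_j}$ with $\e_j^{p-1}\Theta(T_j)\to\infty$, and define $S_j$ by $\Theta(S_j)=\Theta(T_j)/2$. In the third case we use \eqref{Gb} directly.

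Let $F_j$ be the nonlinear term of $u^{\e_j}$, and let $Q^0$ be given by \eqref{Q0} for the pair $(f,g)$. By \eqref{G} and \eqref{H}, for all $\lambda>0$ and $t_0\ge1$,
\begin{equation}\label{lim}
\lim_{j\to\infty}\frac1{\e_j}\iint_{t\ge t_0}F_j\zeta_{S_j}\psi_\lambda=-Q^0(\lambda).
\end{equation}

Fix $\lambda_1>0$ and let $0<\lambda\le\min(1,\lambda_1/2)$. By \eqref{A2} and \eqref{A5}, for $t\ge1/\lambda$ we have
\[
\frac{\psi_\lambda}{\psi_{\lambda_1}}\ge c\,\lambda^{-1/2}\Big(\frac{\langle x\rangle}{\langle\lambda x\rangle}\Big)^{\frac{N-1}2}e^{(\lambda_1-\lambda)(t-|x|)},
\]
with $c$ independent of $\lambda$. On $\Omega$, the right side is at least $c\lambda^{-N/2}$ if $|x|\ge1/\lambda$. The same holds for $|x|\le1/\lambda$ once $t\ge t_0(\lambda)$. So \eqref{lim} gives
\[
0\le-Q^0(\lambda_1)\le C\lambda^{N/2}|Q^0(\lambda)|\le C\lambda^{N/2-|\nu|}(1+|\log\lambda|).
\]
Since $|\nu|<N/2$, letting $\lambda\to0$ shows that $Q^0(\lambda_1)=0$.

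By analytic continuation, $Q^0(ik)=0$ for $k>0$. The integrals $\int f\phi(ikx)\,dx$ and $\int g\phi(ikx)\,dx$ are real. By \eqref{A2}, the ratio $ikK_{\nu+1}(ik)/K_\nu(ik)$ is not real for large $k$. So both integrals vanish for large $k$, and hence for all $k$, because they are entire in $k$. Thus the spherical means of $f$ and $g$ about the origin vanish. After a change of $R$, the same argument applies to any other center. Therefore $f=g=0$, a contradiction.\hfill$\Box$

\section{Appendix}

The following facts can be found in \cite{Wat}. For real $\nu$,
\begin{equation}\label{A1}
(z^{-\nu}K_\nu)'=-z^{-\nu}K_{\nu+1},\qquad(z^{\nu+1}K_{\nu+1})'=-z^{\nu+1}K_\nu .
\end{equation}
The function $K_\nu$ is positive on $(0,\infty)$, and
\begin{equation}\label{A2}
\begin{gathered}
|K_\nu(z)|\le K_\nu(\Re z)\quad\text{for }\Re z>0,\\
K_\nu(z)=\sqrt{\frac\pi{2z}}\,e^{-z}\big(1+O(|z|^{-1})\big)\quad\text{as }|z|\to\infty,\ \Re z\ge0 .
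\end{gathered}
\end{equation}
As $z\to0$ with $\Re z\ge0$,
\begin{equation}\label{A3}
K_\nu(z)=O\big(|z|^{-|\nu|}|\log|z||\big),\qquad z^\nu K_\nu(z)\to2^{\nu-1}\Gamma(\nu)\ \text{ if }\nu>0 .
\end{equation}
For $s>0$,
\begin{equation}\label{A4}
J_\nu(s)=\frac2\pi\Re\big(e^{i\pi(\nu+1)/2}K_\nu(is)\big).
\end{equation}
Finally, $\phi$ is a positive multiple of $|x|^{1-N/2}I_{N/2-1}(|x|)$. Hence
\begin{equation}\label{A5}
\Delta\phi=\phi,\qquad\phi(x)\asymp\langle x\rangle^{-(N-1)/2}e^{|x|} .
\end{equation}

\end{document}
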